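\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\C}{\mathbf{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sd}{\mathbin\triangle}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Strictly Stable and Strictly Minimizing Hypercones:\\
A Short Proof of the Quantitative Characterization}
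\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a regular area-minimizing hypercone $\C=\partial E$ in
$\R^{n+1}$. Niu proved that $\C$ is both strictly stable and strictly
minimizing exactly when an inequality
\[
   \Per(F;B_R)-\Per(E;B_R)\geq c\int_{F\sd E}\frac{\dist(x,\C)}{|x|^2}\,dx
\]
holds whenever $F\sd E\Subset B_R$, with $c>0$ independent of $F$ and $R$.
We give a short proof directly from the definitions. Integration along
rays reduces the inequality to one for functions on a domain of the
sphere, where it follows from Rellich's theorem and two applications of
the divergence theorem. The proof uses neither the Hardt--Simon
foliation, nor asymptotic expansions, nor regularity theory for minimal
hypersurfaces.
\end{abstract}

\begingroup
\footnotesize
\tableofcontents
\endgroup

\section{Introduction}

A quantitative minimality inequality bounds the distance from a competitor
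to a minimizer in terms of the competitor's excess energy. The model is the
sharp quantitative isoperimetric inequality \cite{FMP08}. For smooth,
uniquely minimizing solutions of the Plateau problem, De Philippis and
Maggi \cite{DPM14} showed that a bound of this kind is equivalent to
positivity of the second variation. For cones there are two notions of
nondegeneracy, strict stability \cite{CHS84} and strict minimality
\cite{HS85}. Niu \cite{Niu26a} found one inequality that is equivalent to
the two together. The purpose of this paper is to give an elementary proof
of that equivalence.

Throughout, $n\geq2$ and $E\subset\R^{n+1}$ is an open cone that locally
minimizes perimeter. Its boundary $\C=\partial E$ is assumed regular, that
is, smooth away from the origin. As in \cite{HS85,Niu26a}, the link
$S=\C\cap\Sn$ is then a connected minimal hypersurface of $\Sn$, and the
two sides of $\C$ are $U_-=E$ and $U_+=\R^{n+1}\setminus\overline E$. A
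\emph{competitor} is a set $F$ of locally finite perimeter with
$F\sd E\Subset B_R$ for some $R>0$. We put
\[
   D(F)=\Per(F;B_R)-\Per(E;B_R)\geq0,\qquad
   \cW(F)=\int_{F\sd E}q\,dx,
\]
where $q(x)=\dist(x,\C)/|x|^2$. Neither quantity depends on the choice of
$R$.

For Lawson cones, lower bounds for $D(F)$ were obtained from explicit
subcalibrations by De Philippis and Maggi \cite{DPM14} and by Liu
\cite{Liu19}. Cui \cite{Cui26} has since applied this method to many
algebraic cones. For a general regular cone, the main result of
\cite{Niu26a} is the following; the two strictness conditions are recalled
in Definition~\ref{def:strict}.

\begin{theorem}[{\cite[Theorem~3]{Niu26a}}]\label{thm:main}
For a regular area-minimizing hypercone $\C$, these conditions are
equivalent:
\begin{enumerate}[(a)]
\item $\C$ is strictly stable and strictly minimizing;
\item there is $c>0$ such that $D(F)\geq c\,\cW(F)$ for every competitor
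$F$.
\end{enumerate}
\end{theorem}

Both directions of the proof in \cite{Niu26a} rest on the Hardt--Simon
foliation, on the asymptotic expansion of its leaves, and on the
description of strict minimality by their decay rate
\cite[Theorems~2.1 and~3.2]{HS85}. For (a)$\Rightarrow$(b), a weighted
divergence equation is solved on the leaves, with derivative estimates, in
order to perturb the normal field of the foliation into a subcalibration.
For (b)$\Rightarrow$(a), a rapidly decaying leaf is cut off. The sequel
\cite{Niu26b}, on an unweighted inequality, notes that a suggestion of
Bernstein simplifies the corresponding construction on the leaves; it also
works with a foliation.

We use none of these tools. Since $D$ and $\cW$ have the same scaling, the
radial variable can be integrated out. On each side of the cone, this
leaves the inequality
\begin{equation}\label{eq:sphere}
   \cJ(g):=\int_\Omega\sqrt{n^2g^2+|\nabla g|^2}-\int_S g
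   \ \geq\ c\int_\Omega\theta g
   \qquad(g\geq0),
\end{equation}
where $\Omega$ is a component of $\Sn\setminus S$ and $\theta$ is the
distance to $S$. If \eqref{eq:sphere} fails for every $c>0$, a normalized
sequence with $\cJ(g_k)\to0$ has a limit $g$. Strict stability shows that
$\{g>0\}$ has positive measure, and strict minimality shows that $\{g=0\}$
has positive measure. But the cone over $\{g=0\}$ minimizes perimeter, and
there is no room for another minimizing cone on one side of $\C$.

Several ingredients are classical. Integration along rays is the idea
behind radial averaging and star-shaped rearrangement \cite{BM73,Kaw86}.
The use of a boundary estimate to keep a minimizing sequence from escaping
is familiar from Hardy's inequality \cite{MMP98}, and ours comes from a
local subcalibration in the spirit of \cite{DPP09,DPM14}. The fact about
one-sided cones is a known consequence of the strong maximum principle
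\cite{Sim87}. We include a short proof, based on ideas of Frankel
\cite{Fra66} and Solomon--White \cite{SW89}. In the converse direction,
strict stability is obtained by the second variation as in \cite{Niu26a},
and strict minimality by a direct comparison of sets, as in
\cite[Theorem~2.11]{Cui26}. What is new here is the reduction of
Theorem~\ref{thm:main} to \eqref{eq:sphere} and the proof of that
inequality.

\begin{remark}
Our constant $c$ comes from compactness, and no global subcalibration is
constructed. The other two theorems of \cite{Niu26a}, on the unweighted
inequality and on the Dirichlet eigenvalue, are separate results and are
not discussed here.
\end{remark}

\section{Notation and Preliminaries}\label{sec:prelim}

We use basic facts about sets of finite perimeter and currents from
\cite{Mag12,Sim83}. Replacing $E$ by $U_+$, and each competitor by its
complement, exchanges the two sides of $\C$ and affects none of the
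hypotheses. We therefore fix notation on one side and let
$\Omega=U_+\cap\Sn$. Integrals over $\Omega$ and $S$ are taken with respect
to $\cH^n$ and $\cH^{n-1}$. For functions and vector fields on the sphere,
$\nabla$, $\diver$ and $\Delta$ are the spherical operators.

\subsection*{The two strictness conditions}

Let $\mu_1$ be the lowest eigenvalue of $-(\Delta_S+|A_S|^2)$, let $w>0$ be
a corresponding eigenfunction, and put
\[
   \kappa=\mu_1+\frac{(n-2)^2}{4}.
\]
Write $\C_1$ for the current carried by $\C\cap B_1$, oriented as the
boundary of $E$.

\begin{definition}[\cite{CHS84,HS85}]\label{def:strict}
We say that $\C$ is \emph{strictly stable} if $\kappa>0$. We say that it is
\emph{strictly minimizing} if, for some $\Theta>0$,
\[
   \M(T)-\M(\C_1)\geq\Theta\varepsilon^n
\]
for all $\varepsilon>0$ and all integer-multiplicity $n$-currents $T$ with
$\partial T=\partial\C_1$ and $\spt T\cap B_\varepsilon=\emptyset$.
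\end{definition}

\subsection*{The distance to the link}

Let $\theta:\overline\Omega\to[0,\pi]$ be the spherical distance to $S$.
For small $\eta>0$, normal geodesics identify $\{\theta\leq\eta\}$ with
$S\times[0,\eta]$, and $\theta$ is smooth there. We have $\Delta\theta=0$
on $S$ by minimality, and
$\nabla\theta\cdot\nabla\Delta\theta=-|\nabla^2\theta|^2-(n-1)$ by
Bochner's formula. Hence
\begin{equation}\label{eq:laplace}
   \Delta\theta=-\bigl(|A_S|^2+n-1\bigr)\theta+O(\theta^2).
\end{equation}
We fix $\eta$ so small that $\Delta\theta\leq-\theta/2$ on
$\{\theta\leq\eta\}$. The open collar
$\Gamma=\{\omega\in\Omega:\theta(\omega)<\eta\}$ is connected, because $S$
is.

\subsection*{Star-shaped competitors and their limits}

For $g\geq0$ on $\overline\Omega$, define
\[
   F_g=E\cup\{r\omega:\omega\in\overline\Omega,\ r\geq0,\ r^n<ng(\omega)\}.
\]
The functional $\cJ$ in \eqref{eq:sphere} is the deficit of this set.

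\begin{lemma}\label{lem:star}
If $g$ is positive and Lipschitz, then $D(F_g)=\cJ(g)$. In particular,
$\cJ(g)\geq0$ for all Lipschitz $g\geq0$. If $\C$ is strictly minimizing,
then moreover
\begin{equation}\label{eq:min}
   \cJ(g)\geq n\Theta\min_{\overline\Omega}g.
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=(ng)^{1/n}$. To obtain $\partial F_g$ from $\C$, we remove the
part $\{r<\rho(\omega)\}$, of area $\int_S\rho^n/n=\int_Sg$, and add the
radial graph of $\rho$ over $\Omega$, whose area element is
\[
   \rho^{n-1}\sqrt{\rho^2+|\nabla\rho|^2}=\sqrt{n^2g^2+|\nabla g|^2}.
\]
Thus $\cJ(g)=D(F_g)\geq0$. The case $g\geq0$ follows by adding a small
constant. Finally, $F_g$ contains $B_\varepsilon$ for
$\varepsilon^n=n\min g$. For large $R$, Definition~\ref{def:strict} applies
to the boundary of $R^{-1}F_g$ in $B_1$ and gives
$R^{-n}D(F_g)\geq\Theta(\varepsilon/R)^n$, which is \eqref{eq:min}.
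\end{proof}

The next lemma is the usual closure property of minimizers.

\begin{lemma}\label{lem:limit}
If competitors $F_j$ converge to a set $G$ in $L^1_{\mathrm{loc}}$ and
$D(F_j)\to0$, then $G$ locally minimizes perimeter.
\end{lemma}

\begin{proof}
From $D(F_j\setminus B_s)\geq0$ we get
$\Per(F_j;B_s)\leq D(F_j)+\cH^n(\partial B_s)$, so $G$ has locally finite
perimeter. Let $H$ have locally finite perimeter and $H\sd G\Subset B_R$.
Along a subsequence, $\cH^n((F_j\sd G)\cap\partial B_s)\to0$ for almost
every $s>R$. Hence, for almost every $s>R$,
\[
   0\leq D\bigl((H\cap B_s)\cup(F_j\setminus B_s)\bigr)
   \leq D(F_j)+\Per(H;B_s)-\Per(F_j;B_s)+o(1).
\]
By lower semicontinuity, $\Per(G;B_s)\leq\Per(H;B_s)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We need two more lemmas, whose proofs are given in
Section~\ref{sec:lemmas}. Neither assumes a strictness condition.

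\begin{lemma}\label{lem:boundary}
There is $C>0$ such that every Lipschitz $g\geq0$ on $\overline\Omega$
satisfies
\[
   \cJ(g)\geq\kappa\int_\Omega\theta g-C\int_\Omega\theta^2g.
\]
\end{lemma}

\begin{lemma}\label{lem:nested}
If the cone over a measurable set $N\subset\Omega$ locally minimizes
perimeter in $\R^{n+1}$, then $N$ or $\Omega\setminus N$ has measure zero.
\end{lemma}

\subsection{The inequality on the sphere}

\begin{proposition}\label{prop:sphere}
If $\C$ is strictly stable and strictly minimizing, then there is $c>0$
such that \eqref{eq:sphere} holds for all Lipschitz $g\geq0$ on
$\overline\Omega$.
\end{proposition}

\begin{proof}
It is enough to consider positive $g$. If no such $c$ exists, then by
homogeneity there are Lipschitz functions $g_k>0$ with
\[
   \int_\Omega\theta g_k=1,\qquad \cJ(g_k)\to0.
\]
The function $\phi=\theta^2/\pi^2$ takes values in $[0,1]$ and vanishes on
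$S$. By Lemma~\ref{lem:star} and the triangle inequality,
\[
   0\leq\cJ\bigl((1-\phi)g_k\bigr)
   \leq\cJ(g_k)-\int_\Omega\phi|\nabla g_k|+\int_\Omega g_k|\nabla\phi|.
\]
Thus $\int_\Omega\theta^2|\nabla g_k|\leq\pi^2\cJ(g_k)+2$, and
$\theta^2g_k$ is bounded in $W^{1,1}(\Omega)$. By Rellich's theorem, we may
assume that $\theta^2g_k\to\theta^2g$ in $L^1(\Omega)$ and almost
everywhere, for some $g\geq0$. Let $N=\{\omega\in\Omega:g(\omega)=0\}$.

\smallskip\noindent
\textbf{Strict stability gives $\cH^n(\Omega\setminus N)>0$.}
Passing to the limit in Lemma~\ref{lem:boundary}, we find
$C\int_\Omega\theta^2g\geq\kappa>0$.

\smallskip\noindent
\textbf{Strict minimality gives $\cH^n(N)>0$.}
Fix $t>0$ and replace $g_k$ by $\max\{g_k,t\}$. The first integrand in
$\cJ$ becomes $nt$ on $\{g_k<t\}$ and is unchanged almost everywhere else,
while the integral over $S$ does not decrease. So \eqref{eq:min} yields
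\[
   n\Theta t\leq\cJ(\max\{g_k,t\})\leq\cJ(g_k)+nt\,\cH^n(\{g_k<t\}).
\]
Letting $k\to\infty$ gives $\cH^n(\{g\leq t\})\geq\Theta$. Letting
$t\downarrow0$ gives $\cH^n(N)\geq\Theta$.

\smallskip\noindent
\textbf{The cone over $N$ is minimizing.}
For each integer $j\geq1$, as $k\to\infty$ we have $F_{jg_k}\to F_{jg}$ in
$L^1_{\mathrm{loc}}$ and $D(F_{jg_k})=j\cJ(g_k)\to0$. As $j\to\infty$, the
sets $F_{jg}$ increase, up to a null set, to the complement of the cone
over $N$. Applied to a diagonal sequence, Lemma~\ref{lem:limit} shows that
this complement locally minimizes perimeter. Hence so does the cone over
$N$.

\smallskip
These three facts contradict Lemma~\ref{lem:nested}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of (a) $\Rightarrow$ (b)]
Given $0\leq f\in C_c^\infty(\R^{n+1})$, define the smooth function
\[
   g(\omega)=\int_0^\infty f(r\omega)\,r^{n-1}\,dr\qquad(\omega\in\Sn).
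\]
Then
\[
   \int_0^\infty(\nabla f)(r\omega)\,r^n\,dr
   =\nabla g(\omega)-ng(\omega)\,\omega,
\]
as one sees by differentiating under the integral for the tangential part
and integrating by parts for the radial part. Taking norms and integrating
over $\Omega$ gives
\[
   \int_\Omega\sqrt{n^2g^2+|\nabla g|^2}\leq\int_{U_+}|\nabla f|\,dx.
\]
Also $\int_Sg=\int_\C f\,d\cH^n$, and
$\int_\Omega\theta g\geq\int_{U_+}qf\,dx$ because
$q(r\omega)\leq\theta(\omega)/r$. The same holds on the other side of the
cone. By Proposition~\ref{prop:sphere}, there is therefore $c>0$,
independent of $f$, such that
\begin{equation}\label{eq:trace}
   \int_{U_\pm}|\nabla f|\,dx-\int_\C f\,d\cH^n\geq c\int_{U_\pm}qf\,dx.
\end{equation}

Now let $F$ be a competitor with $F\sd E\Subset B_R$. Let $u$ be a standard
mollification of $\chi_F$, and choose $0\leq\zeta\in C_c^\infty(\R^{n+1})$
equal to $1$ on $B_R$. Apply \eqref{eq:trace} to $\zeta u$ on $U_+$ and to
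$\zeta(1-u)$ on $U_-$. When the two inequalities are added, $u$ cancels
from the integrals over $\C$, and we obtain
\[
   \int\zeta|\nabla u|\,dx-\int_\C\zeta\,d\cH^n
   +\int|\nabla\zeta|\,|u-\chi_E|\,dx
   \geq c\int q\,\zeta\,|u-\chi_E|\,dx.
\]
Let the mollification parameter tend to zero. The measures
$|\nabla u|\,dx$ converge weakly to the perimeter measure of $F$, so the
first two terms together tend to $D(F)$. The third tends to
$\int_{F\sd E}|\nabla\zeta|\,dx=0$. Since $q\leq|x|^{-1}$ is locally
integrable, the right-hand side tends to $c\,\cW(F)$.
\end{proof}

\begin{proof}[Proof of (b) $\Rightarrow$ (a)]
\textbf{Strict stability.}
For $\varphi\in C_c^\infty(\C\setminus\{0\})$ and small $t$, let $F_t$ be
the competitor bounded by the normal graph of $t\varphi$ over $\C$. The
second variation formula and integration in normal coordinates give
\begin{align*}
   D(F_t)&=\frac{t^2}2\int_\C
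      \bigl(|\nabla_\C\varphi|^2-|A_\C|^2\varphi^2\bigr)\,d\cH^n+o(t^2),\\
   \cW(F_t)&=\frac{t^2}2\int_\C\frac{\varphi^2}{|x|^2}\,d\cH^n+o(t^2).
\end{align*}
Take $\varphi(r\omega)=r^{-(n-2)/2}h(\log r)w(\omega)$ with
$h\in C_c^\infty(\R)$. In the limit $t\to0$, condition (b) becomes
\[
   \int_\R\bigl(|h'|^2+\kappa h^2\bigr)\geq c\int_\R h^2.
\]
The ratio $\int|h'|^2/\int h^2$ can be arbitrarily small, so
$\kappa\geq c>0$.

\smallskip\noindent
\textbf{Strict minimality.}
Let $T$ and $\varepsilon$ be as in Definition~\ref{def:strict}. We may
assume that $\M(T)<\infty$, and $\varepsilon\leq1$ because
$S\subset\spt T$. The nearest-point projection onto $\overline B_1$ fixes
$\partial T$, does not increase mass, and keeps $T$ outside
$B_\varepsilon$. So we may also assume that $\spt T\subset\overline B_1$.

The cycle $T-\C_1$ then bounds an $(n+1)$-current supported in
$\overline B_1$, which is given by an integer-valued $BV$ function $u$
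\cite[Section~27]{Sim83}. The function $v=\chi_E+u$ represents a current
with boundary $T+(\C-\C_1)$. Put $F=\{v\geq1\}$, which agrees with $E$
outside $\overline B_1$. By the coarea formula, $\Per(F;B_2)$ is at most
the total variation of $v$ in $B_2$, whence
\[
   \Per(F;B_2)\leq\M(T)+\cH^n\bigl(\C\cap(B_2\setminus B_1)\bigr).
\]
That is, $D(F)\leq\M(T)-\M(\C_1)$. Moreover, $v$ is constant on
$B_\varepsilon$, so $F\sd E$ contains $U_+\cap B_\varepsilon$ or
$U_-\cap B_\varepsilon$ up to a null set. By (b) and scaling,
\[
   \M(T)-\M(\C_1)\geq c\,\cW(F)
   \geq\Bigl(c\min_\pm\int_{U_\pm\cap B_1}q\,dx\Bigr)\varepsilon^n.
   \qedhere
\]
\end{proof}

\section{The boundary estimate and one-sided cones}\label{sec:lemmas}

Each of the two remaining lemmas is proved by testing with an explicit
vector field near $S$.

\subsection*{The boundary estimate}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
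Extend $w$ to $\{\theta\leq\eta\}$ so that it is constant along normal
geodesics, and put $\xi=\nabla\log w$. Then $\xi\cdot\nabla\theta=0$, and
the eigenvalue equation gives
\begin{equation}\label{eq:xi}
   \diver\xi+|\xi|^2=\frac{\Delta w}{w}=-|A_S|^2-\mu_1+O(\theta).
\end{equation}
Define a vector field $V$ and a function $a$, with $|V|^2+a^2=1$, by
\[
   V=m\,(\nabla\theta-\theta\xi),\qquad a=\frac n2\,m\,\theta,\qquad
   m=\Bigl(1+\theta^2\Bigl(|\xi|^2+\frac{n^2}4\Bigr)\Bigr)^{-1/2}.
\]
We have $m=1+O(\theta^2)$ and
$\nabla m=-\theta(|\xi|^2+n^2/4)\nabla\theta+O(\theta^2)$. Using
\eqref{eq:laplace} and \eqref{eq:xi}, we compute
\begin{align*}
   \diver V+na
   &=\Delta\theta-\theta\diver\xi-\theta\Bigl(|\xi|^2+\frac{n^2}4\Bigr)
     +\frac{n^2}2\theta+O(\theta^2)\\
   &=\Bigl(\mu_1-(n-1)+\frac{n^2}4\Bigr)\theta+O(\theta^2)
    =\kappa\theta+O(\theta^2).
\end{align*}
Multiply $V$ and $a$ by a smooth cutoff, with values in $[0,1]$, that
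equals $1$ near $S$ and is supported in $\{\theta<\eta\}$. Then
$|V|^2+a^2\leq1$ and $\diver V+na\geq\kappa\theta-C\theta^2$ on all of
$\Omega$, and $V$ is the inner unit normal on $S$. The Cauchy--Schwarz
inequality and the divergence theorem give
\[
   \int_\Omega\sqrt{n^2g^2+|\nabla g|^2}
   \geq\int_\Omega(nag-V\cdot\nabla g)
   =\int_Sg+\int_\Omega(\diver V+na)\,g,
\]
and the lemma follows.
\end{proof}

\subsection*{Minimizing cones on one side of \texorpdfstring{$\C$}{C}}

\begin{proof}[Proof of Lemma~\ref{lem:nested}]
All inclusions in this proof hold up to null sets. Call a set $A$ of finite
perimeter in $\Sn$ \emph{stationary} if its reduced boundary
$\Sigma=\partial^*A$ satisfies
\[
   \int_\Sigma\diver_\Sigma Y\,d\cH^{n-1}=0
\]
for every $C^1$ vector field $Y$ on $\Sn$. The set $N$ is stationary, since
the first variation of the cone over $N$ vanishes on the fields
$r\omega\mapsto h(r)Y(\omega)$ with $h\in C_c^\infty((0,\infty))$.

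\smallskip\noindent
\textbf{A stationary set $A\subset\Omega$ contains $\Gamma$ or is disjoint
from it.}
Let $\nu$ be the unit normal of $\Sigma=\partial^*A\subset\overline\Omega$,
and let $\Lambda$ bound $|\nabla^2\theta|$ on $\overline\Gamma$. The
Hessian $\nabla^2\theta$ annihilates $\nabla\theta$, and the component of
$\nu$ orthogonal to $\nabla\theta$ has length $|\nabla_\Sigma\theta|$.
Therefore, on $\Sigma\cap\overline\Gamma$,
\[
   \diver_\Sigma\nabla\theta=\Delta\theta-\nabla^2\theta(\nu,\nu)
   \leq-\frac\theta2+\Lambda|\nabla_\Sigma\theta|^2.
\]
The function $\beta(s)=e^{-\Lambda s}(\eta-s)_+^2$ satisfies
$\beta'\leq-\Lambda\beta$. Take $Y=\beta(\theta)\nabla\theta$ on
$\overline\Omega$, extended in any $C^1$ way to $\Sn$. Then
\[
   0=\int_\Sigma\bigl(\beta'(\theta)|\nabla_\Sigma\theta|^2
      +\beta(\theta)\diver_\Sigma\nabla\theta\bigr)\,d\cH^{n-1}
   \leq-\frac12\int_\Sigma\theta\beta(\theta)\,d\cH^{n-1}.
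\]
Thus $A$ has no perimeter in the connected open set $\Gamma$, and $\chi_A$
is constant there.

\smallskip\noindent
\textbf{A stationary set $A\subset\Omega\setminus\Gamma$ is null.}
Consider the set of rotations $Q\in SO(n+1)$ for which $QA$ lies in the
compact set $\Omega\setminus\Gamma$. It is closed and contains the
identity. It is also open. Indeed, if $Q'$ is close to such a rotation,
then $Q'A$ is a stationary subset of $\Omega\cap\{\theta\geq\eta/2\}$. It
cannot contain $\Gamma$, so it is disjoint from $\Gamma$ by the first step.
Since $SO(n+1)$ is connected, every rotation of $A$ lies in
$\Omega\setminus\Gamma$. If $A$ had a point of density one, we could rotate
it into $\Gamma$, which is a contradiction.

\smallskip
If $N$ is disjoint from $\Gamma$, it is therefore null. Otherwise $N$
contains $\Gamma$, and $\partial^*N$ is the disjoint union of $S$ and
$\partial^*(\Omega\setminus N)$. As $S$ is minimal, $\Omega\setminus N$ is
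then stationary. It is disjoint from $\Gamma$, so it is null.
\end{proof}

With these two lemmas established, Theorem~\ref{thm:main} is proved.

\end{document}
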